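\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}

\newcommand{\xx}{\bm{x}}
\newcommand{\yy}{\bm{y}}
\newcommand{\zz}{\bm{z}}
\newcommand{\pp}{\bm{p}}
\newcommand{\uu}{\bm{u}}
\newcommand{\vv}{\bm{v}}
\newcommand{\ee}{\bm{e}}
\newcommand{\xxi}{\bm{\xi}}
\newcommand{\dd}{\bm{\delta}}

\title{A Short Proof that Natural Selection Inhibits Genetic Diversity\\[6pt]
\large Discrete Replicator Dynamics without Invariant Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Selection on two haploid genes can be modeled by discrete replicator dynamics in a coordination game. Mehta, Panageas and Piliouras proved that, from almost every initial condition, these dynamics converge to a weakly stable Nash equilibrium, which is pure if no row or column of the fitness matrix repeats an entry. Their proof rests on the convergence and diffeomorphism theorems of Losert and Akin and on the center-stable manifold theorem.

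We prove the full theorem, including games with a continuum of equilibria, in about two pages and without citing any of these results. Convergence follows from two entropy inequalities. The manifold theorem is replaced by one application of Parseval's identity, which shows that two orbits staying near an unstable fixed point cannot start on a common line parallel to an expanding eigenvector.
\end{abstract}

\section{Introduction}

Can selection alone keep a haploid population genetically diverse? Geneticists have long expected that it cannot \cite{BNP}. Game theory gives the question a precise form. Building on Nagylaki's analysis of weak selection \cite{Nagylaki}, Chastain, Livnat, Papadimitriou and Vazirani \cite{CLPV} described genes as the players of a coordination game. Alleles are strategies, fitness is the common payoff, and allele frequencies follow a multiplicative weights update known as discrete replicator dynamics. A diverse population at rest is then a mixed fixed point.

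Mehta, Panageas and Piliouras \cite{MPP} settled the question for two genes. Although mixed equilibria can be very numerous, in a generic game almost no orbit converges to one. Their argument has three parts. It embeds the game in a one-population model in order to quote the theorems of Losert and Akin \cite{LA}. It detects instability by expanding the trace of the square of a projected Jacobian. Finally, it applies the center-stable manifold theorem \cite{Shub}.

\medskip
\noindent\textbf{Our game theoretic results.}
We give a short, self-contained proof of their main theorem (Theorem~\ref{thm:main}). For every positive payoff matrix, almost every orbit converges to a weakly stable Nash equilibrium. If the entries within each row and each column are distinct, the limit is pure. We need neither small selection coefficients nor isolated equilibria.

The main saving comes from asking for less. The manifold theorem constructs an invariant surface containing all points whose orbits stay near an unstable fixed point. To see that these points form a null set, it is enough to know that each line in one fixed direction contains at most one of them. This is a uniqueness statement, and it follows from Parseval's identity applied to the difference of two orbits (Lemma~\ref{lem:line}). The proof uses a single eigenvector. It involves no invariant splitting, adapted norm, cutoff function or contraction mapping.

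The other steps are equally short. Pointwise convergence is proved directly in the two-player game (Section~\ref{sec:conv}). One test vector replaces the trace computation (Lemma~\ref{lem:unstable}). The diffeomorphism theorem is not needed, because it suffices to evaluate the Jacobian at one vertex (Appendix~\ref{app:zero}). Only textbook analysis and linear algebra are assumed.

\medskip
\noindent\textbf{Biological interpretation.}
The proof uses one feature of the haploid model to exclude diversity. Suppose that, at an equilibrium, some genotype that is present has fitness different from the mean. Shift the frequency of each of its two alleles slightly. The mean fitness changes by the product of the two shifts times a nonzero constant, so one choice of signs increases it. Selection then amplifies some perturbation. Hence, for almost every initial population, all surviving genotypes are equally fit.

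\section{Related work}

\noindent\textbf{Convergence of selection dynamics.}
Lemma~\ref{lem:fitness} is a quantitative case of the Baum--Eagon inequality \cite{BE}, with the familiar proof by Jensen's inequality (see \cite{BPSW}). Pointwise convergence in the classical selection model is due to Lyubich, Maistrovskii and Ol'khovskii \cite{LMO} and to Losert and Akin \cite{LA}. The idea of tracking the relative entropy to an accumulation point is that of \cite{LA}. Section~\ref{sec:conv} is a compressed two-player argument based on it.

\medskip
\noindent\textbf{Instability of mixed equilibria.}
Weakly stable equilibria, and the trace argument adapted in \cite{MPP}, come from Kleinberg, Piliouras and Tardos \cite{KPT}. Panageas, Piliouras and Wang \cite{PPW} treat multiplicative weights for general smooth objectives and small step sizes, again through the manifold theorem. They find an expanding direction by symmetrizing the Jacobian. Lemma~\ref{lem:unstable} does the same, using Shahshahani's inner product \cite{Shah}. In population genetics, Novak and Barton \cite{NB} study the loss of variation in haploids at linkage equilibrium through a notion of frequency-independent selection on alleles.

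\medskip
\noindent\textbf{Avoidance of unstable fixed points.}
Lee et al.\ \cite{Lee} turned the manifold argument into a general avoidance theorem. Later versions \cite{CJR,MB,QMMZ} prove their own substitutes for the manifold theorem, each by constructing Lipschitz graphs that contain the trapped points. The conclusion of Lemma~\ref{lem:line} is therefore not new, and it can also be extracted from the cone estimates in the Hadamard--Perron theorem \cite[\S6.2]{KH}. Our contribution is to isolate this weak statement and prove it directly. Two earlier ideas are close to our proof. Jin et al.\ \cite{Jin} compare two orbits that start apart along an unstable eigenvector, over a finite time horizon. Reading a spectral gap as invertibility of an operator on a sequence space is classical; see Mather \cite{Mather} and Irwin \cite{Irwin}. In Appendix~\ref{app:zero}, the countable cover is the one used in \cite{MPP}, and the observation that a Jacobian invertible almost everywhere suffices appears in \cite{Ponomarev,CJR,MB}.

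\section{Preliminaries}

\noindent\textbf{Notation.}
Vectors are bold columns, $(\xx;\yy)$ is a concatenation, and $\ee_i$ is a standard basis vector. The support of a vector is the set of its nonzero coordinates. We write $\Delta=\Delta_m\times\Delta_n$ for the set of pairs $\zz=(\xx;\yy)$ of probability vectors of lengths $m$ and $n$. The index $k$ runs over $1,\dots,m+n$.

\subsection{Coordination Games and Nash Equilibria}

Fix an $m\times n$ matrix $B$ with positive entries. In the coordination game $(B,B)$, both players receive the \emph{mean fitness}
\[
W(\zz)=\xx^TB\yy=\tfrac12\,\zz^TA\zz,
\qquad\text{where }A=\begin{pmatrix}0&B\\B^T&0\end{pmatrix}.
\]
Pure strategy $k$ earns $(A\zz)_k$, and we call $g_k(\zz)=(A\zz)_k/W(\zz)$ its \emph{growth rate}. A point $\pp\in\Delta$ is a \emph{Nash equilibrium} (NE) if no deviation is profitable, that is, if $g_k(\pp)\le1$ for all $k$. In that case $g_k(\pp)=1$ on the support of $\pp$.

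\subsection{Discrete Replicator Dynamics}

The dynamics are $\zz(t+1)=f(\zz(t))$, where $f:\Delta\to\Delta$ is given by
\begin{equation}\label{eq:dyn}
f_k(\zz)=z_k\,g_k(\zz),
\qquad\text{that is,}\qquad
x_i'=x_i\frac{(B\yy)_i}{\xx^TB\yy},\quad y_j'=y_j\frac{(B^T\xx)_j}{\xx^TB\yy}.
\end{equation}
Note that $\sum_kz_k=\sum_kz_kg_k(\zz)=2$, and that every Nash equilibrium is a fixed point. Since $B$ is positive, all growth rates lie in a compact interval $I\subset(0,\infty)$ containing $1$. In particular, $f$ preserves supports. By Taylor's theorem there are $c,C>0$ such that
\begin{equation}\label{eq:taylor}
g\log g-g+1\ge c\,(g-1)^2
\quad\text{and}\quad
g-1-\log g\le C\,(g-1)^2
\qquad\text{for all }g\in I.
\end{equation}

Lebesgue measure and derivatives are taken in the affine hull of $\Delta$. There $f$ is a rational self-map, smooth near $\Delta$. Thus $Df(\zz)$ is a linear operator on
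\[
T=\Big\{(\uu;\vv):\ \textstyle\sum_iu_i=\sum_jv_j=0\Big\}.
\]
We call a fixed point $\pp$ \emph{unstable} if $Df(\pp)$ has a real eigenvalue greater than $1$.

\section{Pointwise Convergence}\label{sec:conv}

In this section we show that every orbit has a limit. We control both the mean fitness and a relative entropy by the variance of the growth rates,
\[
V(\zz)=\sum_kz_k\,(g_k(\zz)-1)^2 .
\]
In proofs, $g_k$ without an argument means $g_k(\zz)$.

\begin{lem}\label{lem:fitness}
For all $\zz\in\Delta$ we have $\log W(f(\zz))-\log W(\zz)\ge c\,V(\zz)$.
\end{lem}

\begin{proof}
The numbers $\mu_{ij}=x_iB_{ij}y_j/W(\zz)$ form a probability distribution with marginals $x_ig_i$ and $y_jg_{m+j}$. By Jensen's inequality and \eqref{eq:taylor},
\[
\log\frac{W(f(\zz))}{W(\zz)}
=\log\sum_{i,j}\mu_{ij}\,g_ig_{m+j}
\ge\sum_kz_kg_k\log g_k
=\sum_kz_k(g_k\log g_k-g_k+1)\ge c\,V(\zz).\qedhere
\]
\end{proof}

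\begin{thm}\label{thm:conv}
Every orbit of \eqref{eq:dyn} converges. If $\zz(0)$ has full support, the limit is a Nash equilibrium.
\end{thm}

\begin{proof}
Let $\pp$ be an accumulation point of the orbit. By Lemma~\ref{lem:fitness}, $W(\zz(t))$ increases to $W(\pp)$ and $\sum_tV(\zz(t))<\infty$. Put
\[
H(\zz)=\sum_{k:\,p_k>0}p_k\log\frac{p_k}{z_k}.
\]
This is a sum of two relative entropies, so $H\ge0$, and $H(\zz)\to0$ if and only if $\zz\to\pp$. It is finite along the orbit because $f$ preserves supports.

Let $\zz$ be a point of the orbit. Since $A$ is symmetric and $W(\zz)\le W(\pp)$,
\[
\sum_kp_kg_k=\frac{\pp^TA\zz}{W(\zz)}\ge\frac{\zz^TA\pp}{W(\pp)}=\sum_kz_kg_k(\pp).
\]
Together with $\sum_kp_k=\sum_kz_k$, this gives
\[
H(f(\zz))-H(\zz)=-\sum_kp_k\log g_k
\le\sum_kp_k\,(g_k-1-\log g_k)+\sum_kz_k\,(1-g_k(\pp)).
\]
For $\zz$ near $\pp$, both sums on the right are at most a constant times $V(\zz)$. For the first, use $p_k\le2z_k$ and \eqref{eq:taylor}. In the second, the terms with $g_k(\pp)=1$ vanish, and for every other $k$ the quantity $(g_k-1)^2$ is bounded away from zero near $\pp$.

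So there are $\eta,K>0$ such that $H(f(\zz))\le H(\zz)+KV(\zz)$ at every point of the orbit with $H(\zz)<\eta$. Hence $h_t=\min\{H(\zz(t)),\eta\}$ satisfies
\[
h_{t+1}\le h_t+KV(\zz(t))\qquad\text{for all }t.
\]
The last term is summable and $\liminf h_t=0$. Therefore $h_t\to0$, that is, $\zz(t)\to\pp$.

If $\zz(0)$ has full support, then $z_k(t+1)/z_k(t)\to g_k(\pp)$ for every $k$. As $z_k(t)$ is bounded, $g_k(\pp)\le1$.
\end{proof}

\section{Almost Every Orbit Converges to a Pure NE}\label{sec:pure}

It remains to decide which equilibria occur as limits. We first find an expanding direction at every equilibrium that is not weakly stable, and then show that almost no orbit converges to a fixed point with such a direction.

\begin{mydef}[\cite{KPT}]\label{def:weak}
A Nash equilibrium is \emph{weakly stable} if, whenever one player switches to a pure strategy from her support, the other is indifferent among the strategies in his support.
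\end{mydef}

Consider the block of $B$ whose rows and columns are the two supports. Weak stability says that each row and each column of this block is constant. Equivalently, all entries of the block equal the mean fitness.

\begin{lem}\label{lem:unstable}
A Nash equilibrium that is not weakly stable is an unstable fixed point.
\end{lem}

\begin{proof}
Let $\pp=(\xx^*;\yy^*)$ be the equilibrium and $S$ its support, and put $w=W(\pp)$ and $L=Df(\pp)$. Then $(A\pp)_k=w$ for $k\in S$. Let $T_S$ consist of the vectors of $T$ supported in $S$. The derivative of $W$ at $\pp$ along $\xxi\in T_S$ is $\xxi^TA\pp=w\sum_k\xi_k=0$, so differentiating \eqref{eq:dyn} gives
\[
(L\xxi)_k=\xi_k+p_k(A\xxi)_k/w .
\]
Thus $L$ maps $T_S$ into itself. In the inner product $\langle\xxi',\xxi\rangle=\sum_{k\in S}\xi'_k\xi_k/p_k$ on $T_S$ we have
\[
\langle\xxi',L\xxi\rangle=\langle\xxi',\xxi\rangle+\xxi'^{\,T}A\xxi/w .
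\]
So $L$ is self-adjoint on $T_S$, and it has an eigenvalue greater than $1$ as soon as $\xxi^TA\xxi>0$ for some $\xxi\in T_S$. By hypothesis $B_{ij}\ne w$ for some $i,j$ with $x_i^*,y_j^*>0$. For $\xxi=(\ee_i-\xx^*;\ \pm(\ee_j-\yy^*))$ we get $\xxi^TA\xxi=\pm2(B_{ij}-w)$, which is positive for one choice of sign.
\end{proof}

The next lemma takes the place of the center-stable manifold theorem. For $U\subseteq\Delta$, define the \emph{trapped set}
\[
N(U)=\{\zz\in\Delta:\ f^t(\zz)\in U\text{ for all }t\ge0\}.
\]

\begin{lem}\label{lem:line}
Every unstable fixed point $\pp$ has a neighborhood $U$, open in $\Delta$, such that $N(U)$ has measure zero.
\end{lem}

\begin{proof}
Let $L=Df(\pp)$, and let $\xxi$ be a real eigenvector with eigenvalue $\lambda>1$. Choose $\rho\in(1,\lambda)$ that is not the modulus of any eigenvalue of $L$. By compactness there is an $\epsilon>0$ such that, in the Euclidean norm,
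\begin{equation}\label{eq:gap}
\|(\omega-L)\vv\|\ge2\epsilon\|\vv\|
\qquad\text{for all }\omega\in\mathbb C\text{ with }|\omega|=\rho\text{ and all }\vv\in T+iT .
\end{equation}
Let $U$ be the intersection of $\Delta$ with an open ball around $\pp$ on which $\|Df-L\|\le\epsilon$. The set $N(U)$ is Borel. By Fubini's theorem, it suffices to show that it meets each line parallel to $\xxi$ at most once.

Suppose that $\zz,\tilde\zz\in N(U)$ differ by a multiple of $\xxi$. Define a two-sided sequence by
\[
\dd_t=f^t(\zz)-f^t(\tilde\zz)\quad(t\ge0),
\qquad
\dd_t=\lambda^t\dd_0\quad(t<0).
\]
Then $\|\dd_{t+1}-L\dd_t\|\le\epsilon\|\dd_t\|$ for all $t\in\mathbb Z$. For $t\ge0$ this is the mean value inequality on the convex set $U$, and for $t<0$ the left side is zero.

The sequence is bounded and $1<\rho<\lambda$, so $\rho^{-t}\|\dd_t\|$ decays geometrically in both directions. Hence $F(\omega)=\sum_{t\in\mathbb Z}\dd_t\,\omega^{-t}$ converges absolutely on the circle $|\omega|=\rho$, and there
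\[
(\omega-L)F(\omega)=\sum_{t\in\mathbb Z}(\dd_{t+1}-L\dd_t)\,\omega^{-t}.
\]
Apply \eqref{eq:gap} to $\vv=F(\omega)$, square, and average over the circle. Parseval's identity gives
\[
4\epsilon^2\sum_t\rho^{-2t}\|\dd_t\|^2
\le\sum_t\rho^{-2t}\|\dd_{t+1}-L\dd_t\|^2
\le\epsilon^2\sum_t\rho^{-2t}\|\dd_t\|^2<\infty .
\]
So every $\dd_t$ is zero, and $\zz=\tilde\zz$.
\end{proof}

A countable covering argument, given in Appendix~\ref{app:zero}, makes this local statement global.

\begin{thm}\label{thm:zero}
The points of $\Delta$ whose orbits converge to an unstable fixed point form a set of measure zero.
\end{thm}

We can now prove the theorem of \cite{MPP}.

\begin{thm}\label{thm:main}
Let $B$ have positive entries, for example $B_{ij}\in[1-s,1+s]$ with $s<1$. From almost every initial condition in $\Delta_m\times\Delta_n$, the dynamics \eqref{eq:dyn} converge to a weakly stable Nash equilibrium of $(B,B)$. If the entries within each row and within each column of $B$ are distinct, this equilibrium is pure and strict.
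\end{thm}

\begin{proof}
Almost every initial condition has full support and lies outside the null set of Theorem~\ref{thm:zero}. By Theorem~\ref{thm:conv} its orbit converges to a Nash equilibrium. This equilibrium is not unstable, so it is weakly stable by Lemma~\ref{lem:unstable}. Hence $B$ is constant on the block given by the two supports. If no row or column repeats an entry, this block is $1\times1$, so the equilibrium is pure. No deviation can tie with it, so it is strict.
\end{proof}

\section{Conclusion}

The loss of diversity in the two-gene haploid model follows from three elementary facts. Mean fitness and relative entropy force every orbit to converge. Unequal fitness among the surviving genotypes produces an expanding direction. Along that direction, at most one point on each line can stay trapped near the equilibrium. The proof of the last fact uses only that the map is $C^1$ and has a real eigenvalue greater than $1$. It can therefore replace the manifold theorem in other avoidance arguments with this property, such as the one for gradient descent at a strict saddle.

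\appendix
\section{Proof of Theorem~\ref{thm:zero}}\label{app:zero}

First, preimages of null sets under $f$ are null. Use the coordinates $x_2,\dots,x_m,y_2,\dots,y_n$. They all vanish at the vertex $(\ee_1;\ee_1)$, so by \eqref{eq:dyn} the Jacobian there is diagonal, with positive entries $g_k$. The rational function $\det Df$ is therefore not identically zero, and it vanishes only on a null set. The rest of $\Delta$ is covered by countably many open sets on which $f$ has a smooth inverse, and smooth maps send null sets to null sets.

Now take the neighborhoods that Lemma~\ref{lem:line} assigns to the unstable fixed points. By Lindel\"of's lemma, countably many of them, $U_1,U_2,\dots$, cover all unstable fixed points. An orbit that converges to an unstable fixed point eventually stays in some $U_\ell$. Its initial point therefore lies in
\[
\bigcup_{\ell\ge1}\ \bigcup_{t\ge0}f^{-t}\big(N(U_\ell)\big),
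\]
which is a countable union of null sets. \qed

\end{document}
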